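# Separation of variables in the Dirichlet problem and a characterization of cyclides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth bounded domains in $\mathbf R^n$, $n\ge3$, with connected boundary whose Dirichlet problem can be solved by an orthogonal series of separated harmonic functions. They are exactly the domains bounded by a smooth cyclide. For such a domain we construct the harmonics, find their rate of decay, and describe the convergent series by a Cauchy–Hadamard condition. The series solution is valid for all integrable boundary data. For the general cyclide the harmonics are products of solutions of one Fuchsian equation. This covers both asymmetric cyclidic coordinate systems in three dimensions and their analogues in every higher dimension.

## 1. Introduction

Bôcher's treatise [4] of 1894 organized the series expansions of potential theory around one family of surfaces, the cyclides. A *cyclide* in $\mathbf R^n$ is the zero set of a polynomial
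$$q(x)=c|x|^4+|x|^2\ell(x)+q_2(x),\tag{1.1}$$
where $\ell$ is a linear form and $q_2$ has degree at most two. We call a compact hypersurface a *smooth cyclide* if $q=0$ and $\nabla q\neq0$ on it for some such $q$. Spheres, ellipsoids and ring tori are examples. Bôcher did not prove that his series converge. An early approach to this question, through integral equations, is due to Hilb [9].

Cohl and Volkmer [5] treated 5-cyclide coordinates in $\mathbf R^3$, which form system 12 of Miller's list [14, p. 210]. Using two-parameter spectral theory, they solved the Dirichlet problem on three families of regions, for $L^2$ data attained in the $L^2$ sense. They then expanded the reciprocal distance in these harmonics [6]. Similar results were later obtained for flat-ring coordinates by Bi, Cohl and Volkmer [2, 3], and for bi-cyclide coordinates by Alexander, Cohl and Volkmer [1]. Each of these papers concerns one coordinate system in three dimensions. The other asymmetric cyclidic system, Miller's number 13, is named in [6] among the cases in which the expansion was not known, and we know of no later treatment.

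Our aim is to find the full scope of the method. We ask for harmonic functions in a domain $D$ which, near $\partial D$, have the form
$$G_k=R(t,\theta)\,E_k(t)\,Y_k(\theta).\tag{1.2}$$
Here $\theta\in\partial D$, $t$ is any transversal variable, $R>0$ is any factor independent of $k$, and the $Y_k$ form an orthonormal basis for some smooth measure on $\partial D$. Our main result, contained in Theorems 5.1 and 8.1, is the following.

> *Let $D\subset\mathbf R^n$, $n\ge3$, be a bounded domain with smooth connected boundary. A system (1.2) exists if and only if $\partial D$ is a smooth cyclide.*

On these domains the series solves the Dirichlet problem for every $f\in L^1(\partial D)$. The boundary values are attained nontangentially almost everywhere, in $L^p$ for $L^p$ data ($1\le p<\infty$), and uniformly for continuous data (Theorem 6.2). The solutions of the three Dirichlet problems in [5] are special cases. The restriction $n\ge3$ is needed, since every smooth simply connected plane domain has a system (1.2) by the Riemann mapping theorem.

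The classical theory of $R$-separable coordinates [4, 12, 14] assumes that the equation separates in all $n$ variables. In (1.2) only one variable is split off, and neither orthogonal coordinates nor analyticity is assumed. A related rigidity theorem says that the Dirichlet-to-Neumann map commutes with the boundary Laplacian only for balls; see Girouard, Karpukhin, Levitin and Polterovich [8] and Speciel [15].

Both directions of our proof rest on Ivory's symmetry of distances between confocal surfaces, which takes the place of multiparameter spectral theory. Its explanation by a self-adjoint linear map is known for quadrics; see Stachel and Wallner [16]. For its history and its connection with Stäckel nets see [11]. We apply this map on the light cone, following Dirac's description of conformal space [7]. The resulting differential operators are of the Gaudin type familiar from separation of variables on quadrics [13].

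Sections 2 and 3 contain preliminaries, and Section 4 transforms Laplace's equation along a family of confocal cyclides. The harmonics are constructed and estimated in Section 5 and applied to the Dirichlet problem in Section 6. Section 7 gives their product form for the general cyclide. Section 8 proves the converse.

## 2. Collars and separated systems

Throughout, $n\ge3$, $\alpha=1-n/2$, and $D\subset\mathbf R^n$ is a bounded connected open set with $C^\infty$ boundary $\Sigma$. Functions are real-valued.

A *collar* is a smooth embedding $\Psi:[0,\epsilon)\times\Sigma\to\overline D$ with $\Psi(0,\theta)=\theta$. We put $\Sigma_t=\Psi(t,\Sigma)$ and $D_t=D\setminus\Psi((0,t]\times\Sigma)$. Then $D_t$ is diffeomorphic to $D$ and has boundary $\Sigma_t$. The collar is *orthogonal* if $\partial_t\Psi$ is normal to each $\Sigma_t$.

A *separated system* for $D$ consists of a collar, a smooth function $R(t,\theta)>0$, a smooth positive measure $\mu$ on $\Sigma$, an orthonormal basis $Y_1,Y_2,\dots$ of $L^2(\mu)$, and functions $G_k$, harmonic in $D$ and continuous on $\overline D$, such that
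$$G_k(\Psi(t,\theta))=R(t,\theta)E_k(t)Y_k(\theta),\qquad E_k(0)=1.\tag{2.1}$$
Taking $t>0$ small shows that $Y_k$ is smooth. Hence $G_k\in C^\infty(\overline D)$ and $E_k$ is smooth. If $E_k(t)=0$, then $G_k$ vanishes in $D_t$ and therefore in $D$. Thus $E_k>0$.

For any collar and any $R>0$, let $\nu$ be the inner unit normal of $\Sigma_t$, let $h=\nu\cdot\partial_t\Psi>0$, and let $dS$ be the surface element of $\Sigma_t$. Define measures on $\Sigma$ by
$$d\mu_t=R^2h^{-1}\,dS .$$
To a function $U$ we associate $u$ by $U\circ\Psi=Ru$.

**Lemma 2.1.** *For an orthogonal collar,*
$$h^2R^{-1}\Delta U=u_{tt}+(\partial_t\log\mu_t)\,u_t-L(t)u,\tag{2.2}$$
*where $L(t)$ is a second-order elliptic operator on $\Sigma$, symmetric in $L^2(\mu_t)$ and bounded below. For two functions $U,\hat U$,*
$$\hat U\,\partial_\nu U\,dS=\hat u\,(u_t+R^{-1}R_tu)\,d\mu_t.\tag{2.3}$$

*Proof.* The Euclidean metric is $h^2dt^2+g_{ij}d\theta^id\theta^j$. Let $m=R^2h^{-1}\sqrt{\det g}$. The identity $R\Delta(Ru)=\operatorname{div}(R^2\nabla u)+(R\Delta R)u$ gives (2.2) with
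$$L(t)u=-m^{-1}\partial_i(mh^2g^{ij}\partial_ju)-h^2R^{-1}(\Delta R)u .$$
Formula (2.3) follows from $\partial_\nu=h^{-1}\partial_t$. ∎

Suppose that a separated system has an orthogonal collar and that $\mu_t=\rho(t)\mu$. Inserting (2.1) in (2.2) and dividing by $E_k$, we find functions $\lambda_k$ with
$$L(t)Y_k=\lambda_k(t)Y_k,\qquad(\rho E_k')'=\rho\lambda_kE_k.\tag{2.4}$$

## 3. The light cone

Let $V=\mathbf R^{n+2}$ carry the form $\langle Z,Z\rangle=Z_1^2+\dots+Z_{n+1}^2-Z_{n+2}^2$. Symmetry of linear maps on $V$ refers to this form. Put
$$\xi(x)=\Big(x,\tfrac12(|x|^2-1),\tfrac12(|x|^2+1)\Big),\qquad e=(0,\dots,0,1,1),\qquad\gamma(Z)=-\langle Z,e\rangle .$$
The future null rays correspond to the points of $\mathbf R^n\cup\{\infty\}$. The ray of $e$ is $\infty$, and every other future null vector is $Z=\gamma(Z)\xi(x)$ for a unique $x$. We have
$$-2\langle\xi(x),\xi(y)\rangle=|x-y|^2.\tag{3.1}$$
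The vectors $\partial_i\xi$ are orthonormal and orthogonal to the null vectors $\xi$ and $e$. Also $\langle\xi,e\rangle=-1$ and $\partial_i\partial_j\xi=\delta_{ij}e$.

For a function $u$ on $V$, we write $u'[v]$ and $u''[v,v]$ for its derivatives in the direction $v$. We also regard $u''$ as a symmetric map and put $\Box u=\operatorname{tr}u''$. The following fact is classical [7].

**Lemma 3.1.** *If $\tilde U$ is homogeneous of degree $\alpha$ near the ray of $\xi(x)$, then $\Delta(\tilde U\circ\xi)(x)=(\Box\tilde U)(\xi(x))$.*

*Proof.* Let $\Pi=\sum_i\tilde U''[\partial_i\xi,\partial_i\xi]$. The left side is $\Pi+n\tilde U'[e]$ and the right side is $\Pi-2\tilde U''[\xi,e]$. By homogeneity, $\tilde U''[\xi,e]=(\alpha-1)\tilde U'[e]=-\frac n2\tilde U'[e]$. ∎

The polynomials (1.1) are exactly the functions $q=\langle B\xi,\xi\rangle$ with $B$ symmetric. Adding a multiple of the identity to $B$ does not change $q$. Expanding $B\xi$ in the basis $\partial_i\xi,\xi,e$ gives
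$$|\nabla q|^2=4\langle B\xi,B\xi\rangle\quad\text{where }q=0.\tag{3.2}$$

## 4. Confocal cyclides

In Sections 4–7 we assume that $q=0$ and $\nabla q\ne0$ on $\Sigma$, and that $q<0$ in $D$ near $\Sigma$. If $\Sigma$ is a connected smooth cyclide, the last condition only fixes the sign of $q$.

Put
$$p(t)=\det(1-tB),\qquad W_t=(1-tB)^{-1},\qquad\Phi_t=(1-tB)^{1/2}.$$
Let $t_1\le\infty$ be the first positive zero of $p$. For $0\le t<t_1$, and for small negative $t$, the map $1-tB$ has no eigenvalue in $(-\infty,0]$. Its principal square root $\Phi_t$ is therefore real, symmetric and analytic in $t$. This is Ivory's map.

For $\theta\in\Sigma$ let $X(t,\theta)=\Phi_t\xi(\theta)$. Since $q(\theta)=0$,
$$\langle X,X\rangle=0,\qquad\langle BW_tX,X\rangle=0,\qquad\langle BX,X\rangle=-\tfrac t4|\nabla q(\theta)|^2.\tag{4.1}$$
The second equation describes the cyclides confocal with $\Sigma$. Define $\Psi$ and $R$ by
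$$X=\gamma\,\xi(\Psi),\qquad R=\gamma^{-\alpha},\qquad\text{where }\gamma=\gamma(X).\tag{4.2}$$
Note that $R(0,\theta)=1$.

**Lemma 4.1.** *The map $\Psi$ is an orthogonal collar on $[0,t_1)\times\Sigma$. Moreover, $4\gamma^2h^2=N(t,\xi(\theta))>0$, where $N(t,Z)=\langle BW_tZ,BZ\rangle$.*

*Proof.* By (4.1), the point represented by $X$ lies in $D$ for small $t>0$ and never returns to $\Sigma$. So it stays in $D$, and $\Psi$ is well defined.

By (3.2), $\xi(\theta)$ is not an eigenvector of $B$. Hence $X$ is not one either, and $BW_\tau X$ is never proportional to $X$. A vector which is orthogonal to a nonzero null vector and not proportional to it is spacelike. Thus
$$\langle BW_\tau X,BW_\tau X\rangle>0\quad\text{whenever}\quad\langle BW_\tau X,X\rangle=0.\tag{4.3}$$

We have $X_t=-\frac12BW_tX$. Therefore $4\langle X_t,X_t\rangle=N(t,\xi(\theta))$, which is positive by (4.3). Also $\langle X_t,\partial_iX\rangle=-\frac12\langle B\xi,\partial_i\xi\rangle=0$ for derivatives $\partial_i$ along $\Sigma$. Since $\langle dX,dX\rangle=\gamma^2|d\Psi|^2$ and $\Phi_t$ is invertible, $\Psi$ is an orthogonal immersion with the stated $h$.

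Finally, (4.3) says that $\tau\mapsto\langle BW_\tau X,X\rangle$ has positive derivative at each of its zeros in $[0,t_1)$. So $t$ is its only zero there. The point $\Psi(t,\theta)$ thus determines $t$, and then $\theta$. ∎

Let $\mathcal D_t=\partial_t^2+\dfrac{p'(t)}{2p(t)}\partial_t$. With $v=BW_tZ$, define operators on functions of $Z\in V$ by
$$M_0(t)u=\tfrac14\Big(u''[v,v]-u'[BW_tv]+\operatorname{tr}(BW_t)\,u'[v]\Big),$$
$$M(t)u=M_0(t)u-\tfrac14N(t,Z)\operatorname{tr}(W_tu'').$$
If a curve satisfies $Z'=-\frac12BW_tZ$, then $Z''=-\frac14BW_tv$. Since $p'/p=-\operatorname{tr}(BW_t)$, the chain rule gives
$$\mathcal D_t\,\big(u(Z(t))\big)=(M_0(t)u)(Z(t)).\tag{4.4}$$

**Theorem 4.2.** *For the collar (4.2) we have $\mu_t=p(t)^{1/2}\mu$, where $d\mu=4\,dS/|\nabla q|$. If $\tilde f$ is homogeneous of degree $\alpha$ near the rays over $\Sigma$ and $f=\tilde f\circ\xi$, then $L(t)f=(M(t)\tilde f)\circ\xi$ on $\Sigma$. The operator $p(t)L(t)$ is a polynomial in $t$ of degree at most $n$.*

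*Proof.* Given a function $\tilde U$ on $V$, put $u(t,Z)=\tilde U(\Phi_tZ)$. As $\Phi_t$ commutes with $B$, formula (4.4) gives $\mathcal D_tu=M_0(t)u$. Also $(\Box\tilde U)(\Phi_tZ)=\operatorname{tr}(W_tu'')$. Hence
$$\tfrac14N(t,Z)\,(\Box\tilde U)(\Phi_tZ)=\mathcal D_tu-M(t)u.\tag{4.5}$$
Substitution shows that $M(t)\big(\langle BZ,Z\rangle u\big)=\langle BZ,Z\rangle M(t)u$. Thus $M(t)$ acts tangentially to the cone $\mathcal C=\{\langle BZ,Z\rangle=0\}$.

Because $N>0$, the map $(t,Z)\mapsto\Phi_tZ$ from $\mathbf R\times\mathcal C$ to $V$ is a local diffeomorphism at $(t,\xi(\theta))$. For any smooth $\varphi$ we may therefore define $\tilde U$ locally by
$$\tilde U(\Phi_tZ)=\varphi(t)\tilde f(Z),\qquad Z\in\mathcal C.$$
It is homogeneous of degree $\alpha$, and $U=\tilde U\circ\xi$ satisfies $U\circ\Psi=R\varphi f$. Lemma 3.1 gives $\Delta U(\Psi)=\gamma^{2-\alpha}(\Box\tilde U)(X)$. By Lemma 4.1 and (4.5),
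$$h^2R^{-1}\Delta U=(\mathcal D_t\varphi)f-\varphi\,(M(t)\tilde f)\circ\xi .$$
Comparison with (2.2) yields the formula for $L(t)$ and shows that $\partial_t\log\mu_t=p'/(2p)$. At $t=0$ we have $R=1$ and $h=|\nabla q|/4$, so $\mu_0=\mu$.

The coefficients of $M(t)$ are linear in the $2\times2$ minors of $W_t$. By Jacobi's identity, $p(t)$ times such a minor is, up to sign, an $n\times n$ minor of $1-tB$. This proves the last assertion. ∎

The formulas of Lemma 4.1 and Theorem 4.2 also hold for small negative $t$, where $\Sigma_t$ lies outside $D$.

## 5. The eigenvalue problem

**Theorem 5.1.** *The domain $D$ has a separated system with the collar and factor (4.2) and the measure $d\mu=4\,dS/|\nabla q|$. The $Y_k$ are common eigenfunctions of the operators $L(t)$, and $E_k$ solves*
$$p\,w''+\tfrac12p'\,w'-Q_k\,w=0,\tag{5.1}$$
*where $Q_k=p\lambda_k$ is a polynomial of degree at most $n$. Each $G_k$ is a positive multiple of the single layer potential of $Y_k\,d\mu$.*

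*Proof.* By (3.1) and (4.2),
$$K(t,\theta;t',\theta'):=\frac{|\Psi(t,\theta)-\Psi(t',\theta')|^{2-n}}{R(t,\theta)R(t',\theta')}=\big(-2\langle\Phi_t\Phi_{t'}\xi(\theta),\xi(\theta')\rangle\big)^{\alpha}.$$
This kernel is smooth for $t>t'$. Since $\Phi_t\Phi_{t'}$ is symmetric, it is unchanged when $\theta$ and $\theta'$ are interchanged while $t,t'$ stay fixed. This is Ivory's symmetry.

For $t>0$ let $K_t$ be the symmetric operator on $L^2(\mu)$ with kernel $K(t,\theta;0,\theta')$. For smooth $f$, the potential
$$U_f(x)=\int_\Sigma|x-\theta'|^{2-n}f(\theta')\,d\mu(\theta')$$
is continuous on $\mathbf R^n$, is harmonic in $D$, and satisfies $U_f\circ\Psi=R\,K_tf$.

By Theorem 4.2, $\mathcal D_{t'}K=L(t')_{\theta'}K$. The left side is symmetric in $\theta,\theta'$, so $L(t')_{\theta'}K=L(t')_\theta K$. Setting $t'=0$, we see that $K_t$ commutes with $L(0)$.

Next apply Green's identity in $D_t$ to $U_f$ and $U_g$. By (2.3),
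$$\int_\Sigma (K_tf)(K_t'g)\,d\mu=\int_\Sigma (K_t'f)(K_tg)\,d\mu,$$
where $K_t'=\partial_tK_t$. Both operators are symmetric, so $K_tK_t'=K_t'K_t$.

The eigenspaces of $L(0)$ are finite-dimensional, consist of smooth functions, and span $L^2(\mu)$. On each of them $K_t$, $0<t<t_1$, is an analytic family of symmetric matrices which commutes with its derivative. By Lemma 5.2 below, there is an orthonormal basis $Y_k$ of eigenfunctions of $L(0)$ such that $K_tY_k=\kappa_k(t)Y_k$ for all $t$. By continuity of the potential,
$$\kappa_k(0+)=\iint|\theta-\theta'|^{2-n}Y_k(\theta)Y_k(\theta')\,d\mu\,d\mu .$$
This is a Newtonian energy, so it is positive. Hence $G_k=U_{Y_k}/\kappa_k(0+)$ satisfies (2.1). The remaining assertions follow from (2.4) and Theorem 4.2. ∎

The next lemma is known; see [10] for its history.

**Lemma 5.2.** *Let $K(t)$ be real symmetric matrices, analytic on an interval, with $KK'=K'K$. Then they have a common orthonormal basis of eigenvectors.*

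*Proof.* On an open subinterval where the number of distinct eigenvalues is maximal, write $K=\sum\kappa_j\Pi_j$ with smooth eigenvalues and spectral projections. The matrix $K'$ commutes with each $\Pi_j$. Differentiate $(K-\kappa_j)\Pi_j=0$ and multiply on the left by $\Pi_i$, $i\ne j$. This gives $\Pi_i\Pi_j'=0$.

Hence $\Pi_j'=\Pi_j\Pi_j'$ and, by transposition, $\Pi_j'=\Pi_j'\Pi_j$. Differentiating $\Pi_j^2=\Pi_j$ now gives $\Pi_j'=2\Pi_j'$. So the projections are constant on the subinterval. The identities $K\Pi_j=\Pi_j\operatorname{tr}(K\Pi_j)/\operatorname{tr}\Pi_j$ extend to the whole interval by analyticity. ∎

Order the basis by increasing $\lambda_k(0)$. Choose $c_0$ with $L(0)+c_0\ge1$ and put
$$\omega_k=(\lambda_k(0)+c_0)^{1/2},\qquad S_k(t)=\int_0^t\max(\lambda_k(\tau),0)^{1/2}\,d\tau .$$
Standard elliptic theory gives $\omega_k\asymp k^{1/(n-1)}$ and
$$\Big\|\sum c_kY_k\Big\|_{H^s(\Sigma)}^2\asymp\sum\omega_k^{2s}c_k^2,\qquad\sup|Y_k|\le C\omega_k^n.\tag{5.2}$$
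Now $\lambda_k(t)=\int Y_k\,L(t)Y_k\,d\mu$. On each compact subinterval of $[0,t_1)$, for large $k$, ellipticity therefore gives
$$C^{-1}\omega_k^2\le\lambda_k(t)\le C\omega_k^2,\qquad|\lambda_k'(t)|\le C\omega_k^2.\tag{5.3}$$

**Theorem 5.3.** *For each $T<t_1$ there is a constant $C$ such that, for all $k$ and $0\le t\le T$,*
$$C^{-1}e^{-S_k(t)}\le E_k(t)\le Ce^{-S_k(t)} .$$

*Proof.* Fix $T'\in(T,t_1)$ and work on $[0,T']$. We may assume that $k$ is large, and we omit the index. Put $z=-E'/E$. By (2.3),
$$0\le\int_{D_t}|\nabla G|^2\,dx=p^{1/2}E^2\Big(z-\int_\Sigma R^{-1}R_t\,Y^2\,d\mu\Big).$$
Hence $z\ge-C_0$, with $C_0$ independent of $k$.

Let $a=p'/(2p)$ and $y=z-\sqrt\lambda$. The Riccati equation $z'=z^2-az-\lambda$ becomes
$$y'=y\,(y+2\sqrt\lambda-a)+r,\qquad|r|\le C_1\omega,$$
by (5.3). For some $c>0$ independent of $k$, both $2\sqrt\lambda-a$ and $y+2\sqrt\lambda-a=z+\sqrt\lambda-a$ are at least $c\omega$. Fix $A>\max(2C_1/c,\,1/(T'-T))$.

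If $y\ge A$ at a point of $[0,T]$, then $y'\ge y^2$ from there on, and $y$ becomes infinite before $T'$. If $y\le-A$ at such a point, then $y'\le c\omega y/2$ from there on, so that $y(T')\le-Ae^{c\omega(T'-T)/2}$. For large $k$ this contradicts $y\ge-C_0-\sqrt\lambda$. Thus $|y|<A$ on $[0,T]$, and integration completes the proof. ∎

## 6. The Dirichlet problem

We first describe all convergent series of the harmonics $G_k$.

**Theorem 6.1.** *Let $0\le t_0<t_1$. The series $\sum c_kG_k$ converges locally uniformly in $D_{t_0}$ if and only if*
$$\limsup_{k\to\infty}\frac{\log|c_k|-S_k(t_0)}{\omega_k}\le0,\tag{6.1}$$
*and then it converges absolutely. Every harmonic function in $D_{t_0}$ is the sum of exactly one such series.*

*Proof.* Let $t>t_0$ be close to $t_0$. By (5.3), $S_k(t)-S_k(t_0)\asymp(t-t_0)\omega_k$ for large $k$, uniformly in $t$. The maximum principle, (5.2) and Theorem 5.3 give
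$$\sup_{D_t}|G_k|\le C\omega_k^ne^{-S_k(t)} .$$
So (6.1) implies absolute and uniform convergence on each such $D_t$. These sets exhaust $D_{t_0}$.

Conversely, uniform convergence on $\Sigma_t$ implies that $c_kE_k(t)$ is bounded. The lower bound in Theorem 5.3 then gives (6.1) as $t\downarrow t_0$.

Let $U$ be harmonic in $D_{t_0}$. For $t>t_0$ put
$$c_k(t)=E_k(t)^{-1}\int_\Sigma u(t,\theta)Y_k(\theta)\,d\mu .$$
The smooth function $u(t,\cdot)$ has a uniformly convergent expansion in the $Y_k$. By the maximum principle, $U=\sum c_k(t)G_k$ uniformly on $\overline{D_t}$. Restricting this identity to $\Sigma_{t'}$, $t'>t$, shows that $c_k(t')=c_k(t)$. This proves existence, and orthogonality gives uniqueness. ∎

We use the following facts about the Poisson kernel $P(x,\theta)$ of a smooth bounded domain [17, Chapter I]. It is smooth on $D\times\Sigma$, and $0<P(x,\theta)\le C\operatorname{dist}(x,\Sigma)|x-\theta|^{-n}$. The Poisson integral of $f\in L^1(\Sigma)$ has nontangential limit $f$ almost everywhere.

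**Theorem 6.2.** *Let $f\in L^1(\Sigma)$ and $c_k=\int_\Sigma fY_k\,d\mu$. Then*
$$U=\sum_kc_kG_k\tag{6.2}$$
*converges absolutely and locally uniformly in $D$ to the Poisson integral of $f$. Moreover:*

1. *$U$ has nontangential limit $f$ almost everywhere.*
2. *If $f\in L^p$, $1\le p<\infty$, then $U(\Psi(t,\cdot))\to f$ in $L^p$ as $t\to0$. If $f$ is continuous, this convergence is uniform.*
3. *If $f\in H^s(\Sigma)$ with $s>(n-1)/2$, then (6.2) converges absolutely and uniformly on $\overline D$. This is false for $s=(n-1)/2$.*

*Proof.* By (5.2), $|c_k|\le C\omega_k^n\|f\|_1$, so Theorem 6.1 applies with $t_0=0$. For fixed $x$, the smooth function $P(x,\cdot)\,dS/d\mu$ has Fourier coefficients $G_k(x)$. Its expansion converges uniformly. Integrating it against $f\,d\mu$ identifies (6.2) with the Poisson integral, and (1) follows.

For continuous $f$, assertion (2) is the classical solvability of the Dirichlet problem. The bound on $P$ and Schur's test show that the maps $f\mapsto U(\Psi(t,\cdot))$ are uniformly bounded on $L^p$ for small $t$. The rest of (2) follows by density.

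Let $s>(n-1)/2$. The maximum principle and Sobolev's inequality give $|\sum d_kG_k(x)|^2\le C\sum\omega_k^{2s}d_k^2$ for finite sums. By duality, $\sum\omega_k^{-2s}G_k(x)^2\le C$ on $\overline D$. Hence
$$\sum_{k>m}|c_kG_k(x)|\le C\Big(\sum_{k>m}\omega_k^{2s}c_k^2\Big)^{1/2}\to0 .$$
For $s=(n-1)/2$ the space $H^s(\Sigma)$ contains unbounded functions, whose series cannot converge uniformly. ∎

Define the *external harmonics* by $H_k(y)=\int_\Sigma|y-\theta|^{2-n}Y_k(\theta)\,d\mu$ for $y\notin\overline D$.

**Theorem 6.3.** *For $x\in D$ and $y\notin\overline D$,*
$$|x-y|^{2-n}=\sum_kG_k(x)H_k(y).$$
*For small $t<0$ we have $H_k(\Psi(t,\theta))=R(t,\theta)F_k(t)Y_k(\theta)$, where $F_k$ solves (5.1).*

*Proof.* The expansion is Theorem 6.2 for $f=|\cdot-y|^{2-n}$.

Put $u=(H_k\circ\Psi)/R$ for $t<0$. Inside $D$, the same single layer potential is a multiple of $G_k$. It is continuous across $\Sigma$, and its normal derivative jumps by a constant times its density $Y_k/h$. Therefore $u$ and $u_t$ are multiples of $Y_k$ at $t=0-$.

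Since $pL$ is a polynomial, $L(t)Y_j=\lambda_j(t)Y_j$ also holds for $t<0$. So $\int uY_j\,d\mu$ solves (5.1) with index $j$. For $j\ne k$ its initial values are zero, and it vanishes. ∎

To recover the setting of [5], take $n=3$ and $a_0<a_1<a_2<a_3$. For $d$ between two consecutive $a_j$, let
$$\pm\langle BZ,Z\rangle=\frac{Z_4^2}{d-a_0}+\frac{Z_1^2}{d-a_1}+\frac{Z_2^2}{d-a_2}+\frac{Z_3^2}{d-a_3}.$$
Then $\Phi_t$ shifts one 5-cyclide coordinate by $t$ and fixes the other two, and $R^2=(1+|\theta|^2)/(1+|\Psi|^2)$. After normalization, the harmonics of [5] form a separated system with this collar, factor and measure. The proofs of Theorems 5.3, 6.1 and 6.2 use nothing more, so these theorems apply to them. The three Dirichlet theorems of [5] correspond to $p=2$ in Theorem 6.2(2).

## 7. Cyclidic coordinates

Suppose that $\Sigma$ is connected and that $B$ has $n+2$ distinct eigenvalues. Adding a multiple of the identity, we make the real eigenvalues positive. Let $a_1,\dots,a_{n+2}$ be the zeros of $p$. Then (5.1) is a Fuchsian equation with exponents $0$ and $\frac12$ at each $a_j$.

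In this section $Z_j$ denotes the coordinates in a complex eigenbasis, chosen so that
$$\langle Z,Z\rangle=\sum Z_j^2,\qquad\langle BW_sZ,Z\rangle=\sum\frac{Z_j^2}{a_j-s}.\tag{7.1}$$
There are two cases.

- All $a_j$ are real and exactly one eigenvector is timelike. Its $a_j$ is neither the smallest nor the largest, because $q$ changes sign.
- Exactly two $a_j$ are nonreal, and the other $n$ eigenvectors are spacelike.

For $n=3$ these cases give Miller's systems 12 and 13. In both cases exactly $n-1$ intervals $I_2,\dots,I_n$ between adjacent real $a_j$ have spacelike eigenvectors at both ends.

We recall the classical coordinates [4]. Let $Z$ lie over $\Sigma$ and have nonzero spacelike coordinates. The second function in (7.1) vanishes at $s=0$ and, by a change of sign, at a point $s_i$ of each $I_i$. Its numerator has degree at most $n$, so these are all its zeros. Partial fractions give
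$$Z_j^2=c\,\frac{a_j\prod_{i=2}^n(a_j-s_i)}{p'(a_j)}\tag{7.2}$$
with a real constant $c\neq0$.

Fix $c$ and continue the square roots. Then (7.2) defines a real-analytic map $Z(s_2,\dots,s_n)$ from $I_2\times\dots\times I_n$ into the light cone. Its values lie over $\Sigma$, since $B$ has no real null eigenvector and $\Sigma$ is therefore a component of the cyclide. The *cyclidic coordinates* of the point $x$ on the ray of $\Phi_{s_1}Z$ are $s_1,\dots,s_n$.

**Theorem 7.1.** *The basis in Theorem 5.1 can be chosen so that, in each such coordinate cell,*
$$G_k(x)=\gamma(\Phi_{s_1}Z)^{n/2-1}\,E_k(s_1)\,w_2(s_2)\cdots w_n(s_n).$$
*All factors $E_k,w_2,\dots,w_n$ solve the same equation (5.1). Each $w_i$ is a Frobenius solution, with exponent $0$ or $\frac12$, at both ends of $I_i$. If $t_1$ is an end point of some $I_i$, which always holds in the second case, then $E_k$ is a Frobenius solution at $t_1$.*

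*Proof.* Let $\tilde Y_k$ be a homogeneous extension of $Y_k$ of degree $\alpha$. Over $\Sigma$ we have $M(s)\tilde Y_k=\lambda_k(s)\tilde Y_k$ for $0\le s<t_1$. Both sides are rational in $s$, so this holds whenever $p(s)\ne0$.

By (7.2), $\partial Z/\partial s_i=-\frac12BW_{s_i}Z$. Moreover, $sN(s,Z)=\langle BW_sZ,Z\rangle$ over $\Sigma$, so $N(s_i,Z)=0$. Hence (4.4) gives
$$\mathcal D_{s_i}\tilde Y_k(Z)=(M(s_i)\tilde Y_k)(Z)=\lambda_k(s_i)\tilde Y_k(Z).$$
Thus $\tilde Y_k(Z)$ solves (5.1) in each variable $s_i$.

Let $a_j$ be an end point of $I_i$, and let $\sigma_j$ be the reflection $Z_j\mapsto-Z_j$. It commutes with $B$ and fixes the points with $s_i=a_j$, so it preserves $\Sigma$. Writing $\sigma_j\xi(\theta)=\gamma\,\xi(\hat\theta)$, we have $d\mu(\hat\theta)=\gamma^{2\alpha}d\mu(\theta)$. Therefore $\tilde f\mapsto\tilde f\circ\sigma_j$ is an orthogonal involution of $L^2(\mu)$. These involutions commute with one another, with $L(0)$ and with all $K_t$. So we may take each $Y_k$ even or odd under each of them.

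Near $s_i=a_j$, the vector $Z$ is analytic in $\tau=|s_i-a_j|^{1/2}$, and $\tau\mapsto-\tau$ acts as $\sigma_j$. Hence $\tilde Y_k(Z)$ is an even or odd smooth function of $\tau$, which makes it a Frobenius solution. In each variable it thus lies in a fixed one-dimensional space, and so it is a product. The formula for $G_k$ follows from (2.1) by homogeneity.

If $t_1=a_j$ is such an end point, apply the same argument to the curve $\Phi_tZ$ with $\tau=(t_1-t)^{1/2}$. By (4.1), this curve still lies over $D$ at $\tau=0$. The homogeneous extension of the potential $G_k$ has the parity of $Y_k$. Hence $E_k$ is an even or odd smooth function of $\tau$. ∎

## 8. The converse theorem

We now drop the assumption that $\Sigma$ is a cyclide.

**Theorem 8.1.** *Let $D\subset\mathbf R^n$, $n\ge3$, be a bounded domain with smooth boundary. If $D$ has a separated system, then every component of $\partial D$ is a smooth cyclide.*

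We fix a separated system and prepare the proof by three lemmas.

**Lemma 8.2.** *The collar is orthogonal, and $\mu_t=\rho(t)\mu$ for a positive function $\rho$.*

*Proof.* Fix $t$. For smooth $f$, let $U_f$ be the harmonic function in $D_t$ with $u_f(t,\cdot)=f$. For $\tau>t$, the map $f\mapsto u_f(\tau,\cdot)$ is bounded on $L^2(\mu)$ and multiplies $Y_k$ by $E_k(\tau)/E_k(t)$. So it is symmetric. Differentiating at $\tau=t$, we see that $\Lambda f=\partial_tu_f(t,\cdot)$ is symmetric on $C^\infty(\Sigma)$.

We have
$$\Lambda f=hR^{-1}\partial_\nu U_f+vf+cf,$$
where the vector field $v$ is the tangential part of $\partial_t\Psi$ and $c$ is a smooth function. Put $m=d\mu/d\mu_t$. If $f,g\ge0$ are nonzero and have disjoint supports, the symmetry of $\Lambda$ reads
$$\int_{\Sigma_t}m\,U_g\,\partial_\nu U_f\,dS=\int_{\Sigma_t}m\,U_f\,\partial_\nu U_g\,dS.$$
By Green's identity, the same equation holds without $m$. By Hopf's lemma, $\partial_\nu U_f>0$ on the support of $g$, and $\partial_\nu U_g>0$ on the support of $f$. Thus a weighted mean of $m$ over the support of $g$ equals a weighted mean over the support of $f$. Shrinking the supports to two arbitrary points shows that $m$ is constant.

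The first term of $\Lambda$ is now symmetric by Green's identity. Hence $v+c$ is symmetric, which forces $v=0$. ∎

In particular, (2.4) holds. Define the lift
$$X(t,\theta)=R(t,\theta)^{-1/\alpha}\,\xi(\Psi(t,\theta)).$$
For fixed $t$, put
$$a(\theta,\theta')=-2\langle X(\theta),X(\theta')\rangle,\qquad A(\theta,\theta')=\langle X_t(\theta),X(\theta')\rangle-\langle X(\theta),X_t(\theta')\rangle .$$
The vanishing of $A$ is the infinitesimal form of Ivory's symmetry.

**Lemma 8.3.** *For $t>0$ we have $A=a^{n/2}b$, where $b$ is smooth and antisymmetric on $\Sigma\times\Sigma$.*

*Proof.* Let $\Gamma$ be the Green function of $D$, normalized so that $\Gamma(x,y)-|x-y|^{2-n}$ is smooth on $D\times D$. Put
$$g(t,\theta;t',\theta')=\frac{\Gamma(\Psi(t,\theta),\Psi(t',\theta'))}{R(t,\theta)R(t',\theta')}.$$
Fix $t'>0$ and consider the potential
$$U(x)=\int_\Sigma\Gamma(x,\Psi(t',\theta'))\,R(t',\theta')^{-1}Y_k(\theta')\,d\mu(\theta').$$
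It is continuous, vanishes on $\Sigma$, and is harmonic off $\Sigma_{t'}$. Its density with respect to $dS$ is $RY_k/(\rho h)$, so $u_t$ jumps at $t'$ by a constant multiple of $Y_k$. These properties and the value of the constant determine $U$.

Let $F$ solve $(\rho F')'=\rho\lambda_kF$ with $F(0)=0$ and $F'(0)=1$. Consider the function equal to $E_k(t')RF(t)Y_k$ for $t\le t'$ and to $F(t')G_k$ in $D_{t'}$. It has the same properties, and its jump is $Y_k$ times a nonzero Wronskian. So $U$ is a multiple of it.

It follows that, for $t\ne t'$, the integral operator with smooth kernel $g(t,\cdot\,;t',\cdot)$ has every $Y_k$ as an eigenfunction. Hence $g$ is symmetric in $\theta,\theta'$. By continuity this remains true for $t=t'$, $\theta\ne\theta'$.

By (3.1), $g$ differs from $(-2\langle X(t,\theta),X(t',\theta')\rangle)^\alpha$ by a function which is smooth for $t,t'>0$. Differentiate the symmetry relation with respect to $t$ at $t=t'$. We find that $a^{\alpha-1}A$ extends smoothly across the diagonal. Since $1-\alpha=n/2$, the lemma follows. ∎

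Let $\Sigma^*$ be the open set of non-umbilic points of $\Sigma$. Below, $\partial^\beta$ denotes derivatives in local coordinates on $\Sigma$.

**Lemma 8.4.** *On $\Sigma^*$ there is a locally constant symmetric map $T:V\to V$ such that $X_t=TX$ at $t=0$.*

*Proof.* Give $V\oplus V$ the symplectic form
$$\Omega\big((Z,\hat Z),(Z',\hat Z')\big)=\langle\hat Z,Z'\rangle-\langle Z,\hat Z'\rangle,$$
and let $\Xi=(X,X_t)$. Then $A(\theta,\theta')=\Omega(\Xi(\theta),\Xi(\theta'))$. Let $O_j(\theta)$ be the span of the vectors $\partial^\beta\Xi(\theta)$ with $|\beta|\le j$.

First let $t>0$. Suppose that $A(\theta+v,\theta)=O(|v|^m)$ for each $\theta$, and let $F(v)$ be the Taylor term of degree $m$. Then $\Omega(\partial^\beta\Xi,\Xi)=0$ for $|\beta|<m$. Differentiating these identities gives
$$\Omega(\partial^\beta\Xi,\partial^\delta\Xi)=\begin{cases}0,&|\beta|+|\delta|<m,\\(-1)^{|\delta|}\partial^{\beta+\delta}F,&|\beta|+|\delta|=m.\end{cases}\tag{8.1}$$

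At a given point choose coordinates such that $a(\theta+v,\theta)=|v|^2+O(|v|^3)$. Since $b$ vanishes on the diagonal, Lemma 8.3 allows us to take $m=n+1$. If $n=3$, we may take any $m$. Indeed, a lowest nonzero Taylor term of $A(\theta+v,\theta)$ would equal $|v|^3$ times a nonzero polynomial, and such a product is not a polynomial. In every dimension we may therefore take $m\ge5$, so $O_2$ is isotropic.

The vectors $X,\partial_iX$ span an $n$-dimensional subspace of $V$. In a suitable basis of the two-dimensional quotient, the components of $\partial_i\partial_jX$ are the two fundamental forms of $\Sigma_t$. At a non-umbilic point these forms are linearly independent, so $O_2$ projects onto the first copy of $V$. Being isotropic, $O_2$ is then Lagrangian, and it is the graph of a symmetric map $T(\theta)$.

We claim that, at non-umbilic points,
$$\Omega(\partial^\beta\Xi,\partial^\delta\Xi)=0\qquad\text{for }|\beta|+|\delta|\le5.\tag{8.2}$$
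For $n\ne4$ we may take $m\ge6$, and the claim follows from (8.1).

For $n=4$ we have $m=5$ and $F(v)=|v|^4\ell(v)$, with $\ell$ a linear form on $\mathbf R^3$. Consider the operators $Q(\partial)=\sum Q^{ij}\partial_i\partial_j$ for which $Q(\partial)X$ lies in the span of $X,\partial_iX$ at the given point. They form a subspace of codimension two. Since $O_2$ is a graph, $Q(\partial)\Xi\in O_1$ for each of them. By (8.1), $Q(\partial)\partial^\beta F=0$ whenever $|\beta|=3$. So the third derivatives of $F$ span a space of dimension at most two.

If $\ell\ne0$, rotate so that $F=c|v|^4v_1$ with $c\ne0$. Then
$$\partial_1\partial_2\partial_3F=8c\,v_2v_3,\qquad\partial_2^2\partial_3F=8c\,v_1v_3,\qquad\partial_2\partial_3^2F=8c\,v_1v_2$$
are linearly independent. Hence $F=0$, which proves (8.2).

A point of $\Sigma^*$ stays non-umbilic for small $t$, so (8.2) holds on $\Sigma^*$ at $t=0$ by continuity. As before, $O_2$ is there the graph of a symmetric map $T(\theta)$, which depends smoothly on $\theta$. By (8.2), $O_3$ is $\Omega$-orthogonal to the Lagrangian space $O_2$, so $O_3=O_2$. Thus $T\partial^\beta X=\partial^\beta X_t$ for $|\beta|\le3$. Differentiating these equations for $|\beta|\le2$ gives $(\partial_iT)\partial^\beta X=0$. These vectors $\partial^\beta X$ span $V$, so $\partial_iT=0$. ∎

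*Proof of Theorem 8.1.* We work at $t=0$. Let $\Sigma'$ be a component of $\Sigma$. If all its points are umbilic, it is a sphere. Otherwise choose $\theta_0\in\Sigma'\cap\Sigma^*$, and put $T_0=T(\theta_0)$ and $q=\langle T_0\xi,\xi\rangle$. Let $\mathcal O$ be the component containing $\theta_0$ of the interior of the set $\{\theta\in\Sigma':X_t=T_0X\}$.

On $\overline{\mathcal O}$ we have
$$\langle T_0X,X\rangle=\langle X_t,X\rangle=0,\qquad\langle T_0X,T_0X\rangle=\langle X_t,X_t\rangle>0 .$$
By (3.2), $q=0$ and $\nabla q\ne0$ there. It remains to prove that $\mathcal O$ is closed, for then $\mathcal O=\Sigma'$.

Let $\theta_1\in\overline{\mathcal O}$. The set $\overline{\mathcal O}$ lies in one component $C$ of the real-analytic hypersurface $\{q=0,\ \nabla q\ne0\}$. Since $\theta_0$ is not umbilic, $\xi(C)$ spans $V$. By analyticity, the derivatives of $\xi|_C$ at $\theta_1$, taken to all orders, also span $V$.

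The hypersurfaces $C$ and $\Sigma'$ agree on the open set $\mathcal O$, which accumulates at $\theta_1$. So they have contact of infinite order at $\theta_1$. Consequently, certain derivatives $\partial^{\beta_1}X,\dots,\partial^{\beta_{n+2}}X$ form a basis of $V$ throughout a connected neighborhood $\mathcal N$ of $\theta_1$ in $\Sigma'$.

In particular, $\mathcal N$ contains no open piece of a sphere or hyperplane. Thus $\Sigma^*$ is dense in $\mathcal N$. The equations
$$\hat T\,\partial^{\beta_j}X=\partial^{\beta_j}X_t,\qquad j=1,\dots,n+2,$$
define a smooth family of linear maps $\hat T$ on $\mathcal N$. By Lemma 8.4, $\hat T=T$ on $\Sigma^*\cap\mathcal N$. Hence $d\hat T=0$ and $X_t=\hat TX$ on this dense set, and therefore on all of $\mathcal N$. Since $\mathcal N$ meets $\mathcal O$, the constant $\hat T$ equals $T_0$. So $\mathcal N\subset\mathcal O$, and $\mathcal O$ is closed. ∎

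Theorems 5.1 and 8.1 together prove the characterization stated in the introduction.
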